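\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Summable elliptic hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{elliptic hypergeometric series, summation formulae,
elliptic difference equations}
\subjclass[2020]{33D15, 33E05, 39A06}

\begin{abstract}
The summable series ${_{r+1}V_r}(a;b_1,\dots,b_m,cq^n,q^{-n};q,p)$ are
classified, for every $r$. Degenerate cases aside, they are the
Frenkel--Turaev sum, a family of ${_{12}V_{11}}$ series containing the three
sums of Warnaar, and a new, isolated family of ${_{14}V_{13}}$ series.
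\end{abstract}

\maketitle

\section{Introduction}
Elliptic hypergeometric series have been studied intensively since the work
of Frenkel and Turaev \cite{FT}, but the list of those that can be summed
has remained short. For $0<|p|<1$ put
\[
\theta(a;p)=\prod_{i\ge0}(1-ap^i)(1-p^{i+1}/a),\qquad
(a;q,p)_n=\prod_{j=0}^{n-1}\theta(aq^j;p),
\]
with several arguments denoting a product, and let
\[
{_{r+1}V_r}(a;a_6,\dots,a_{r+1};q,p)=\sum_{k\ge0}
\frac{\theta(aq^{2k};p)}{\theta(a;p)}
\frac{(a,a_6,\dots,a_{r+1};q,p)_k}{(q,aq/a_6,\dots,aq/a_{r+1};q,p)_k}\,q^k.
\]
This paper is about the terminating, balanced series
\begin{equation}\label{S}
S_n={_{m+7}V_{m+6}}(a;b_1,\dots,b_m,cq^n,q^{-n};q,p),\qquad
b_1\cdots b_m\,cq=(aq)^{(m+1)/2},
\end{equation}
where $m$ is odd and $a,b_i,c$ do not depend on $n$.

For $m=1$ one has $S_n=\delta_{n,0}$, and for $m=3$ the series is evaluated
by the Frenkel--Turaev sum. Warnaar \cite{W05} found three evaluations with
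$m=5$. Two of them are
\begin{multline}\label{W1}
{_{12}V_{11}}(ab;b,bq,b/p,bqp,aq^2/b,a^2q^{2n},q^{-2n};q^2,p^2)\\
=\frac{\theta(a;p)}{\theta(aq^{2n};p)}\frac{(-q,aq/b;q,p)_n}{(a,-b;q,p)_n}
\frac{(abq^2;q^2,p^2)_n}{(a/b;q^2,p^2)_n}\,q^{-n}
\end{multline}
and the elliptic Watson sum
\begin{multline}\label{W2}
{_{12}V_{11}}(ab;b,-b,bp,-b/p,aq/b,a^2q^{n+1},q^{-n};q,p^2)\\
=\chi(n\text{ even})
\frac{(q,a^2q^2/b^2;q^2,p^2)_{n/2}}{(a^2q^2,b^2q;q^2,p^2)_{n/2}}
\frac{(abq;q,p^2)_n}{(aq/b;q,p^2)_n}.
\end{multline}
The third is an elliptic Whipple sum.

Later work has produced multivariable quadratic identities \cite{R18,RS20}
and further sums of other shapes \cite{CJ}. In the opposite direction, Rains
and Spiridonov \cite{RSp} found the difference equations attached to the
integral analogues of \eqref{S} and proved them irreducible for generic
parameters. Arreche, Dreyfus and Roques \cite{ADR} studied the Galois group of
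the second-order equation, again under a genericity assumption. Summation
formulae occur at special parameter values, which these results do not reach.
I will determine those values, for all $m$.

First the word `summable' needs a definition. Write $e(x)=\exp(2\pi ix)$,
$p=e(\tau)$, $q=e(\eta)$ and $L=\Z+\Z\tau$, and assume that
$q^j\notin p^{\Z}$ for $j\ge1$. Let $\F$ be the field of meromorphic functions
on $\C$ that are periodic under $NL$ for some $N\geq 1$. Identify sequences
that agree for large $n$, and put $(fh)_n=f(n\eta)h_n$ for $f\in\F$ and
$(Th)_n=h_{n+1}$.

A \emph{closed form} is a finite sum of sequences $h$ that satisfy
$T^Nh\in\F h$ for some $N$. The right-hand sides of \eqref{W1} and \eqref{W2}
are examples. More generally, a sequence is \emph{Liouvillian} (compare
\cite{HS}) if it lies in a finite-dimensional $\F$-space that has a complete
flag of $T^N$-stable subspaces for some $N$. This also admits nested
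indefinite sums of closed forms.

Let $G=\C^*/p^{\Z}q^{\Z}$. Its elements of order at most two form the group
\[
G[2]=\{\pm1,\ \pm p^{1/2},\ \pm q^{1/2},\ \pm(pq)^{1/2}\}.
\]
To keep the denominators in \eqref{S} non-zero, assume that $aq^j$ and
$aq^{j+1}/b_i$ are not in $p^{\Z}$ for $j\ge0$. If $b_ib_j=a$ in $G$ for some
$i\ne j$, then $b_i$ and $b_j$ cancel from the summand, up to finitely many
theta functions. Remove such pairs for as long as possible. Call the remaining
parameters $b_1,\dots,b_{2R+1}$, and put $b_0=a$.

\begin{theorem}\label{main}
Suppose that none of $c/a,b_1,\dots,b_m$ lies in $p^{\Z}q^{\Z}$. Let $\sigma_i$
be the class of $c^{1/2}b_i/a$ in $G$, for $0\le i\le 2R+1$. Then the sequence
\eqref{S} is Liouvillian if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $R\le1$;
\item[(ii)] $R=2$, and four of the six $\sigma_i$ are distinct elements of
$G[2]$ with product $1$;
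\item[(iii)] $R=3$, and the $\sigma_i$ are the eight elements of $G[2]$.
\end{enumerate}
If no pair was removed, then in each of these cases $S_n$ is a closed form.
\end{theorem}

In particular, a series \eqref{S} as in the theorem, without cancelling pairs
and longer than a ${_{14}V_{13}}$, is never summable, even if nested sums are
allowed in the answer.

Warnaar's three identities all fall under (ii). So do the series obtained from
them by multiplying parameters by powers of $p$ and $q$, subject to balancing
and to the above hypotheses. Case (ii) also contains series of a fourth kind,
such as
\[
{_{12}V_{11}}(a;aq,a/p,aqp,b,1/b,q^{2n+2},q^{-2n};q^2,p^2).
\]

Case (iii) appears to be new. Here the balancing condition forces $a$ to have
order three in $G$, so that no continuous parameter remains besides $p$ and
$q$. The simplest examples are the series
\[
{_{14}V_{13}}\bigl(a;-a,ap^{\frac12},-ap^{-\frac12},aq^{\frac12},-aq^{\frac12},
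a(pq)^{\frac12},-a(q/p)^{\frac12},cq^n,q^{-n};q,p\bigr)
\]
with $a^3c=q$ and $c\in\{q,1\}$. Their summands simplify by the duplication
formula. For $a=\omega=e(1/3)$ and $c=q$ I will show that
\begin{multline}\label{new1}
\sum_{k=0}^n\frac{\theta(\omega q^{2k};p)}{\theta(\omega;p)}
\frac{(\omega^2;q,p)_{2k}}{(q;q,p)_{2k}}
\frac{(q^{n+1},q^{-n};q,p)_k}{(\omega q^{-n},\omega q^{n+1};q,p)_k}\,\omega^{2k}\\
=\Bigl(\frac{1-n}{3}\Bigr)\frac{(\omega q;q,p)_n}{(\omega^2q;q,p)_n}\,\omega^{2n},
\end{multline}
where $(\frac{\cdot}{3})$ is the Legendre symbol. Taking instead $c=1$ and
$(a,q)\to(q,q^3)$ gives, for $n\ge1$,
\begin{multline}\label{new2}
\sum_{k=0}^n\frac{\theta(q^{6k+1};p)}{\theta(q;p)}
\frac{(q^2;q^3,p)_{2k}}{(q^3;q^3,p)_{2k}}
\frac{(q^{3n},q^{-3n};q^3,p)_k}{(q^{4-3n},q^{4+3n};q^3,p)_k}\,q^{2k}\\
=\frac{\theta(q^{3n};p)\,\theta(q^{4n};p)}{\theta(q^{2n};p)\,\theta(q^{6n};p)}
\frac{(q^4;q^3,p)_n}{(q^{-1};q^3,p)_n}\,q^{-2n}.
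\end{multline}
As $p$ tends to zero, both identities become evaluations of terminating
$_8W_7$ series.

Two degenerate situations are excluded from Theorem~\ref{main}. If
$c/a\in p^{\Z}q^{\Z}$, the $n$-dependent factors essentially cancel and one is
left with partial sums. If $b_i\in p^{\Z}q^{\Z}$, the series has bounded length
or is a truncation of a series that extends to negative $k$. The theorem also
does not cover series in which $n$ enters in other ways, such as
\cite[Theorem 4.1]{W02}. I have not classified those.

The theorem is in the spirit of the work of Beukers and Heckman \cite{BH} on
the differential equation for $_nF_{n-1}$. Its proof uses a recurrence of order
$R$, which is a version of the equation in \cite{RSp}. The idea of keeping
track of the reflection symmetry of such an equation, and of factoring it
through vector bundles on $\mathbb P^1$, is due to Rains \cite{R13}. The main
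new step is a count over the eight classes of reflections, which shows that a
summable series must satisfy $4R-4\le 2R+2$.

\section{Proof of Theorem \ref{main}}

\subsection*{Additive notation}
Let $\Lambda=L+\Z\eta$, so that $G\cong\C/\Lambda$. The function
$[x]=\exp(-\pi ix)\theta(e(x);p)$ is odd, has simple zeros on $L$, and
satisfies $[x+1]=-[x]$. Put
\[
[x\pm z]=[x+z][x-z],\qquad [x]_k=[x][x+\eta]\cdots[x+(k-1)\eta].
\]
Let $\Theta_d$ be the space of even entire functions with the same
quasi-periodicity as $[z]^{2d}$, and let $\Theta_{-1}=0$. Thus $\Theta_d$ is the
space of binary forms of degree $d$ in a basis of $\Theta_1$. The quotient of
non-zero elements of $\Theta_i$ and $\Theta_j$ is called a \emph{form of
degree} $i-j$.

Write $a=e(2z_0)$, $b_i=e(z_0+u_i)$ with $u_0=z_0$, and $c=e(2z_0+2\gamma)$.
Choose the logarithms so that $\sum_{i=0}^mu_i+2\gamma=(m-1)\eta/2$. With
$z_k=z_0+k\eta$ and $w_k(v)=[z_0+v]_k/[z_0+\eta-v]_k$ we have
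\begin{equation}\label{add}
S_n=\sum_{k=0}^n\frac{[2z_k]}{[2z_0]}\,w_k(\gamma+x)w_k(\gamma-x)
\prod_{i=0}^m w_k(u_i),\qquad x=z_0+\gamma+n\eta .
\end{equation}
Moreover,
\begin{equation}\label{w}
w_k(v)w_k(\eta-v)=1,\qquad w_k(v+\eta)=w_k(v)\frac{[v\pm z_k]}{[v\pm z_0]}.
\end{equation}

Eliminate $\gamma$ by the balancing condition. The summand of \eqref{add} is
then a quotient of factors $[y]$, with $y$ an integral linear form in $\eta$
and the $u_i$, and $\sum y^2$ is the same in the numerator and the denominator.
This gives the familiar \emph{elliptic and modular invariance} \cite{FT,Sp}:
the summand is $L$-periodic in $\eta$ and in each $u_i$, and it does not depend
on the basis of $L$ used to define $[x]$.

By this invariance we may move periods from the removed pairs onto $u_1$, and
so assume that each removed pair has its sum in $\Z\eta$. By \eqref{w} the
removed pairs then contribute a factor $F(z_k)$, where $F$ is a form. From now
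on $i$ runs from $0$ to $2R+1$. The hypotheses of the theorem give
\begin{equation}\label{red}
u_i+u_j\notin\Lambda\quad(i\ne j),\qquad \sum_i u_i\notin\Lambda .
\end{equation}
Put
\[
\delta_d=-\tfrac12\Bigl(\sum_i u_i+d\eta\Bigr),\qquad
\delta=\delta_0,\qquad s_i=u_i+\delta .
\]
Note that $2\delta_d\notin\Lambda$. The classes of the $s_i$ differ from the
$\sigma_i$ by a common element of $G[2]$, which does not affect conditions (ii)
and (iii).

For a form $F$ of degree $R+d$ without poles at the $z_k$, define
\begin{equation}\label{SF}
S[F]_n=\sum_{k=0}^n[2z_k]F(z_k)\,w_k(\delta_d+x)w_k(\delta_d-x)\prod_iw_k(u_i),
\qquad x=z_0+\delta_d+n\eta .
\end{equation}
Then $S$ is a non-zero constant multiple of some $S[F]$, with $F=1$ if no pair
was removed. We also allow $F$ to have coefficients in $\F$, viewed as
functions of $x$.

Let
\[
\ell^{\pm}_d(x,z)=
\frac{[\delta_d\pm x+z][\delta_d\pm x-z]}{[\delta_d\pm x+z_0][\delta_d\pm x-z_0]}
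\in\F\otimes\Theta_1,
\]
where all signs $\pm$ are equal. If $F$ has degree $R+d-1$ and does not depend
on $x$, then \eqref{w} gives
\begin{equation}\label{shift}
S[F\ell_d^+]_n=S[F]_n,\qquad S[F\ell_d^-]_n=S[F]_{n-1}.
\end{equation}
For constant $\zeta$ we can write $[\zeta\pm z]=f\ell_d^++g\ell_d^-$ with
$f,g\in\F$ both non-zero. Hence the sequence attached to $F\cdot[\zeta\pm z]$
arises from $S[F]$ by a first-order operator with non-zero coefficients.

Such an operator neither creates nor destroys the Liouvillian property. Indeed,
a space $W$ with a $T^N$-stable flag may be enlarged to
$W+TW+\dots+T^{N-1}W$, which is $T$-stable and again has such a flag. If $W$ is
$T$-stable and $Th-fh\in W$, then $W+\F h$ has such a flag as well.

Clearing the denominator of $F$, we conclude:
\emph{$S$ is Liouvillian if and only if $S[P]$ is, for a certain non-zero
$P\in\bigcup_d\Theta_d$.}

\subsection*{The recurrence}
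For $v=(v_1,\dots,v_{2R+4})$ with $\sum v_j+d\eta=0$, define
$D_v:\Theta_d\to\Theta_{R+d}$ by
\[
(D_vh)(z)=\frac{h(z+\eta/2)\prod_j[v_j+z]-h(z-\eta/2)\prod_j[v_j-z]}{[2z]}.
\]
The numerator is odd and has the quasi-periodicity of an even power of $[z]$,
so it is divisible by $[2z]$. Let $v^{(j)}$ denote $v$ with $v_j$ replaced by
$v_j+\eta$. Directly from the definition,
\begin{align}
(D_vh)(v_j)&=h(v_j+\eta/2)\prod_{l\ne j}[v_j+v_l],\label{D1}\\
[v_j\pm z]\,D_{v^{(j)}}h&=D_v\bigl([v_j+\eta/2\pm z]\,h\bigr).\label{D2}
\end{align}
If $z_0$ and $-z_0-n\eta$ occur among the $v_j$, then
\begin{equation}\label{D3}
\sum_{k=0}^n[2z_k]\,(D_vh)(z_k)\prod_jw_k(v_j)=0 .
\end{equation}
Indeed, the summand is $U_{k+1}-U_k$, where $U_0=0$ and
\[
U_{k+1}=h(z_k+\eta/2)\prod_jw_k(v_j)[v_j+z_k],
\]
and $U_{n+1}=0$.

For $d\ge-1$ let $M_d$ be the quotient of $\F\otimes\Theta_{R+d}$ by the
subspace of those $g$ with $g(x)\in D_v\Theta_d$ for generic $x$, where
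\[
v=(u_0,\dots,u_{2R+1},\delta_d+x,\delta_d-x).
\]
By \eqref{D2} there are semilinear maps
\[
m_\pm:M_{d-1}\to M_d,\qquad (m_\pm g)(x)=\ell_d^{\pm}(x)\,g(x\pm\eta/2),
\]
and $m_+m_-=m_-m_+$. By \eqref{D1}, for generic $x$ the image of $D_v$ is not
contained in the multiples of $\ell^\pm_d$. So $m_\pm$ is surjective for
$d\ge0$. As $\dim M_{-1}=R$ and $\dim M_d\ge R$, the maps $m_\pm$ are
bijective.

Put $M=M_{-1}=\F\otimes\Theta_{R-1}$, and define
\[
T=m_-^{-1}m_+,\qquad (\iota g)(x)=g(-x).
\]
Then $\iota m_+=m_-\iota$, and hence $\iota T\iota=T^{-1}$. Together with the
translations of $x$ by $L$, the maps $T$ and $\iota$ define a semilinear action
on $M$ of the group $\Gamma$ of all maps $x\mapsto\pm x+\lambda$ with
$\lambda\in\Lambda$. This construction uses only \eqref{red}. The point $z_0$
enters merely through a scalar factor in $T$.

By \eqref{D3}, the assignment $g\mapsto S[g]$ descends to $M_d$. By the
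computation giving \eqref{shift}, it commutes with $m_+$ and intertwines $T$
with the shift of sequences. Call the resulting map on $M$ $\Phi$. Transporting
$P$ to level $-1$ by a power of $m_+$ shows that
\begin{equation}\label{inimage}
S[P]\in\Phi(M).
\end{equation}
This settles the cases $R=0$ and $R=1$, in which $\dim M\le1$. From now on
$R\ge2$.

\begin{lemma}\label{pair}
Let $H$ be a form of degree $d$, and let $v_1+\dots+v_{2l}+d\eta=0$. If
$f(z)=H(z+\eta/2)\prod_j[v_j+z]$ is even, then the $v_j$ split into pairs whose
sums lie in $\Lambda$.
\end{lemma}

\begin{proof}
For $C\in\C/\Lambda$ let $\operatorname{ord}_C$ denote the total order at the
points of $C$, counted modulo $L$. Every form satisfies
$\operatorname{ord}_C=\operatorname{ord}_{-C}$, and $\operatorname{ord}_C$ is
even when $C=-C$. Both properties survive translation by $\eta/2$. Since $f$
and $H$ are forms, $\prod_j[v_j+z]$ has both properties, which is the claim.
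\end{proof}

\begin{lemma}\label{nonzero}
If $0\ne P\in\Theta_{R+d}$, then $S[P]_n\ne0$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Suppose that $S[P]_n=0$ for all $n>N$, where $N$ is large. Consider the
equations
\[
\sum_{k=0}^nA_k\,w_k(\delta_d+x)w_k(\delta_d-x)=0,\qquad
x=z_0+\delta_d+n\eta,\quad n>N,
\]
for an unknown sequence $(A_k)_{k\ge0}$. The coefficient of $A_n$ in the $n$th
equation is non-zero, so the solution space has dimension $N+1$.

Put $y=-z_0-2\delta_d-N\eta$. I claim that the solutions are
\[
A_k=[2z_k]w_k(z_0)w_k(y)Q(z_k),\qquad Q\in\Theta_N .
\]
Since $\delta_d+x=\eta-y+(n-N-1)\eta$, \eqref{w} shows that
$w_k(y)w_k(\delta_d+x)Q(z_k)$ is the value at $z_k$ of an element of
$\Theta_{n-1}$. Also
\[
[2z_k]w_k(z_0)w_k(\delta_d-x)
=\frac{[2z_0]_{n+1}[-n\eta]_n}{\prod_{0\le j\le n,\ j\ne k}[z_k\pm z_j]}.
\]
So the $n$th equation holds by Lagrange interpolation. The claim follows by
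comparing dimensions.

Now let $(v_1,\dots,v_{2R+2})=(u_1,\dots,u_{2R+1},\eta-y)$. We obtain
$\prod_jw_k(v_j)=H(z_k)$ for large $k$, where $H=Q/P$ for some non-zero
$Q\in\Theta_N$. One checks that
\[
\sum_j(v_j-\eta/2)=(N-R-d)\eta=(\deg H)\,\eta .
\]
Therefore
\[
\frac{H(z+\eta)}{H(z)}\prod_j\frac{[z+\eta-v_j]}{[z+v_j]}
\]
is elliptic. It equals $1$ at $z=z_k$ for all large $k$, hence identically.
This says that $H(z+\eta/2)^{-1}\prod_j[z+v_j-\eta/2]$ is even. By
Lemma~\ref{pair} two of the $u_i$ have their sum in $\Lambda$, contradicting
\eqref{red}.
\end{proof}

\subsection*{Irreducibility}
Let $h_x\in\Theta_R$ be $D_v1$ at level $d=0$. As a function of $x$ it lies in
$\Theta_1$. By Lemma~\ref{pair} and \eqref{red}, $h_x\ne0$ for every $x$. So on
$\mathbb P^1=(\C/L)/\{\pm1\}$ we have two vector bundles of rank $R$. One is
the trivial bundle $\cV$ with fibre $\Theta_{R-1}$. The other is the bundle
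$\cW$ with fibres $\cW_x=\Theta_R/\C h_x$, which has degree $1$.

Up to a scalar, $m_+$ is given by
\[
B(x):\cV_{x+\eta/2}\to\cW_x,\qquad g\mapsto[\delta+x\pm z]\,g,
\]
and $m_-$ is given by $B(-x)$. Up to a non-vanishing factor, $\det B(x)$ is the
resultant of $[\delta+x\pm z]$ and $h_x$. By \eqref{D1} this resultant is
\begin{equation}\label{det}
h_x(\delta+x)=[2\delta]\prod_i[x+s_i].
\end{equation}
With $A(x)=B(-x)^{-1}B(x)$, the vector $(Tg)(x)$ is a scalar multiple of
$A(x+\eta/2)g(x+\eta)$.

\begin{lemma}\label{irred}
The only $\Gamma$-stable subspaces of $M$ are $0$ and $M$.
\end{lemma}

\begin{proof}
Let $M'$ be any other $\Gamma$-stable subspace. It is stable under $L$ and
$\iota$, so its reduced echelon basis has even elliptic entries. Hence it
defines a subbundle $\cV'\subset\cV$. Likewise $m_+M'=m_-M'$ defines a
subbundle $\cW'\subset\cW$ of the same rank, and $B$ maps $\cV'$ to $\cW'$.

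Let $(\cV^*,\cW^*)$ be either $(\cV',\cW')$ or $(\cV/\cV',\cW/\cW')$, and let
$B^*$ be the induced map. The determinant of $B^*$ divides \eqref{det}. Write
\[
\cV^*=\bigoplus_j\cO(\alpha_j),\qquad \cW^*=\bigoplus_j\cO(\beta_j),
\]
with both sequences weakly decreasing. An entry of $B^*$ from $\cO(\alpha)$ to
$\cO(\beta)$ is entire and has the quasi-periodicity of
\[
[x]^{2\beta}\,[x+\eta/2]^{-2\alpha}\,[x+\delta]^2 .
\]
If it is non-zero, it has $2(\beta-\alpha+1)$ zeros modulo $L$, with sum
$\alpha\eta-2\delta$. Since $2\delta\notin\Lambda$, the entry must vanish when
$\beta<\alpha$. As $\det B^*\ne0$, it follows that $\beta_j\ge\alpha_j$ for all
$j$.

Now $\deg\cW-\deg\cV=1$. So for one of the two choices of $(\cV^*,\cW^*)$ we
have $\beta_j=\alpha_j$ for all $j$. For that choice $B^*$ is block triangular.
Consider the block belonging to the largest degree $\alpha_1$, of size $t$ say.
Its entries lie in a single two-dimensional space of theta functions. Its
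determinant is a binary form of degree $t$ in a basis of that space, and hence
a product of $t$ elements of the space. Any one of these factors divides
\eqref{det}. So there are $i\ne j$ with
\[
-s_i-s_j\equiv\alpha_1\eta-2\delta\pmod L .
\]
Thus $u_i+u_j\in\Lambda$, contradicting \eqref{red}.
\end{proof}

Call a one-dimensional subspace of $M$ a \emph{stable line} if it is preserved
by $T^N$ for some $N\ge1$.

\begin{lemma}\label{crit}
The sequence $S$ is Liouvillian if and only if $M$ has a stable line. In that
case $S[P]$ is a closed form.
\end{lemma}

\begin{proof}
Fix $N$. By Lemma~\ref{irred}, the $\Gamma$-translates of a minimal non-zero
$T^N$-stable subspace span $M$. So $M$ is semisimple under $T^N$, and its
simple constituents all have the same dimension.

If this dimension is $1$ for some $N$, then $\Phi(M)$ consists of closed forms,
and we conclude by \eqref{inimage}.

Conversely, suppose that $S$, and hence $S[P]$, is Liouvillian. By
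\eqref{inimage} and Lemma~\ref{nonzero}, $\Phi(M)$ has a non-zero intersection
with a space that has a complete $T^N$-stable flag. So $\Phi(M)$ contains a
$T^N$-stable line. Since $\Phi(M)$ is a quotient of the semisimple module $M$,
so does $M$.
\end{proof}

It remains to show that $M$ has a stable line exactly in cases (ii) and (iii).

\subsection*{Reflections}
The reflections $x\mapsto\lambda-x$ in $\Gamma$ fall into eight conjugacy
classes, indexed by $\Lambda/2\Lambda$. Four are represented by
$g(x)\mapsto g(2x_0-x)$ on $M_{-1}$, with $2x_0\in L$. The other four are
represented by the same formula on $M_0$, identified with $M$ through $m_+$.
Label these classes by $\xi=x_0+\eta/2$ and $\xi=x_0$ respectively. Then $\xi$
runs through $G[2]$. Let $\nu(\xi)$ be the number of $i$ with
$s_i\equiv\xi\pmod\Lambda$.

Near $x_0$ we use a frame of $\cV$ or $\cW$ pulled back from $\mathbb P^1$, so
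that the reflection acts only on the variable $x$. Let $\cO_0$ be the ring of
germs of holomorphic functions at $x_0$. In the two respective cases put
\begin{equation}\label{K}
\begin{aligned}
K_j(x)&=A(x+\tfrac12\eta)A(x+\tfrac32\eta)\cdots A(x+(j-\tfrac12)\eta),\\
K_j(x)&=B(x)A(x+\eta)A(x+2\eta)\cdots A(x+j\eta).
\end{aligned}
\end{equation}
Each $K_j$ is a product of matrices $B$ and their inverses. At $x=x_0$, the
arguments of these matrices are distinct points of $\xi+\Z\eta$ modulo $L$, and
every such point occurs once $j$ is large. By \eqref{det}, for large $j$ the
determinants of these matrices $B$ vanish at $x_0$ to total order $\nu(\xi)$.

\begin{proof}[Proof that {\rm(ii)} or {\rm(iii)} is necessary]
Suppose that $M$ has a stable line. I first show that $M$ is a direct sum of
$R$ lines which $\Gamma$ permutes transitively.

Every stable line is fixed by a subgroup of finite index in $\Lambda$. Choose
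one whose stabiliser $\Lambda'\subset\Lambda$ is maximal. The subgroup
$\Lambda'$ is normal in $\Gamma$. So by Lemma~\ref{irred}, $M$ is a direct sum
of $\Lambda'$-stable lines, and $\Gamma$ permutes the isotypic components
transitively.

Let $Y$ be one such component. The $\Lambda'$-invariants of $\F$ are the
constants, so the $\Lambda'$-stable lines in $Y$ form a complex projective
space. Any element of $\Gamma$ that preserves $Y$ acts on this space by a
projective transformation, and hence fixes a line. By maximality, the
stabiliser of $Y$ in $\Lambda$ is $\Lambda'$. Its stabiliser in $\Gamma$ is
therefore generated by $\Lambda'$ and at most one reflection, and so fixes a
line in $Y$. The orbit of that line has one member in each component, and it
spans $M$. This is the required decomposition.

Suppose that the reflections of class $\xi$ permute the $R$ lines as a product
of $t(\xi)$ disjoint transpositions. The key inequality is
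\begin{equation}\label{key}
t(\xi)\le\nu(\xi).
\end{equation}
To prove it, fix the above representative of the class $\xi$, and write
$t=t(\xi)$. Define an endomorphism $E$ of $M$ to be $1$ on one line of each
transposed pair, $-1$ on the other, and $0$ on the fixed lines. The reflection
conjugates $E$ to $-E$. So in the chosen frame the matrix $E(x)$ is an odd
function of $x-x_0$.

For a meromorphic matrix $X$, let $\mu(X)$ be the length of
$(\cO_0^R+X\cO_0^R)/\cO_0^R$. This is the sum of the pole orders in the Smith
normal form of $X$. It satisfies $\mu(XX')\le\mu(X)+\mu(X')$. If $X$ is
holomorphic, then $\mu(X)=0$, and $\mu(X^{-1})$ is the order of $\det X$.

The endomorphism $E$ commutes with some $T^N$. So for $j$ divisible by $N$ we
have $E(x)=K_j(x)E'(x)K_j(x)^{-1}$, where $E'$ is a translate, by $j\eta$ or
$(j+\frac12)\eta$, of the matrix of $E$ on $M_{-1}$. The entries of that matrix
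lie in $\F$, so $E'$ is holomorphic at $x_0$ for large $j$. Hence
$\mu(E)\le\nu(\xi)$.

On the other hand, $E(x)$ is $x-x_0$ times a function of $(x-x_0)^2$. So the
$2t$ exponents in its Smith normal form are all odd. Their sum is at most $0$,
because the principal minors of size $2t$ add up to $\pm1$. At most $\mu(E)$ of
the exponents are negative, these add up to $-\mu(E)$, and all others are at
least $1$. Thus $-\mu(E)+(2t-\mu(E))\le0$, which proves \eqref{key}.

Now count fixed lines. The action on the $R$ lines factors through a finite
quotient of $\Gamma$, and we may take the eight classes of reflections to be
distinct and of equal size in it. By Burnside's lemma, the average number of
fixed lines is $1$ over the whole group, and at least $1$ over the
translations. Hence it is at most $1$ over the reflections, that is,
\[
\sum_{\xi\in G[2]}(R-2t(\xi))\le8 .
\]
Together with \eqref{key} this gives
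\[
4R-4\le\sum_\xi t(\xi)\le\sum_\xi\nu(\xi)\le2R+2,
\]
and so $R\le3$.

If $R=3$, equality holds throughout. Since $t(\xi)\le1$, we get
$\nu(\xi)=t(\xi)=1$ for all $\xi$, which is (iii).

If $R=2$, the action is given by a non-trivial character of $\Gamma$. So $t$ is
an affine function $G[2]\to\Z/2\Z$. It is not identically $0$, because the
reflections generate $\Gamma$. It is not identically $1$, by \eqref{key}, as
there are only six $s_i$. So $t=1$ on a coset of a subgroup of order four, and
by \eqref{key} every element of this coset is the class of some $s_i$. This is
(ii).
\end{proof}

\begin{proof}[Proof that {\rm(ii)} is sufficient]
I first show that the existence of a stable line depends only on the classes of
the $u_i$ modulo $\Lambda$. It clearly does not depend on their order.

Suppose that $u_i$ is replaced by $u_i+\eta$. By \eqref{D2}, multiplication by
$[u_i\pm z]$ maps the new $M_{d-1}$ to the old $M_d$, and it commutes with
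$m_\pm$. It is surjective by \eqref{D1} and \eqref{red}, hence bijective.

Suppose next that $u_i$ is replaced by $u_i+\lambda$ with $\lambda\in L$. Then
$\delta_d$ becomes $\delta_d-\lambda/2$. After the substitution
$x\to x+\lambda/2$, the operator $D_v$ changes only by a scalar, and the
$\ell_d^\pm$ do not change.

Now assume (ii), and renumber so that the four distinguished parameters are
$u_1,\dots,u_4$. Modulo $\Lambda$ they form a coset $u_1+\Pi$, where $\Pi$ is a
subgroup of $G[2]$ of order four. Also $2u_1+2\delta\in\Lambda$. Since
$\sum u_i=-2\delta$, it follows that $u_5\equiv-u_0-2u_1\pmod\Lambda$.

If $\Pi=\langle\frac12,\frac\tau2\rangle$, then modulo $\Lambda$ these are the
parameters of \eqref{W2} with $p^2$ replaced by $p$. Here $ab=e(2u_0)$ and
$b=e(u_0+u_1)$.

Otherwise $\Pi=\langle\frac{\tau'}2,\frac{\eta'}2\rangle$, where $\tau'$ is part
of a basis of $L$ and $\eta'\in\eta+L$. By elliptic and modular invariance,
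\eqref{W1} may be written for this basis and for the step $\eta'$. It then
evaluates a series \eqref{add} whose parameters are congruent to the $u_i$
modulo $\Lambda$. The value is still a closed form, since on a suitable residue
class of $n$ a function $f(n\eta')$ with $f\in\F$ equals $\tilde f(n\eta)$ for
some $\tilde f\in\F$.

In both cases we may add a large multiple of the step to $u_0$ and subtract it
from $u_5$. Since $2u_1\notin\Lambda$, this makes all denominators in the
identity non-zero. By Lemma~\ref{crit}, the module for these parameters has a
stable line. Hence so does $M$.
\end{proof}

\begin{proof}[Proof that {\rm(iii)} is sufficient]
Here $\nu(\xi)=1$ for every $\xi$. So for large $j$, exactly one factor in
\eqref{K} is singular at $x_0$, and the corresponding $\det B$ has a simple
zero. The lattice $K_j\cO_0^3$ therefore contains $\cO_0^3$, or is contained in
it, with colength one. Any such lattice is invariant under $x\mapsto2x_0-x$.
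Hence $K_j(2x_0-x)^{-1}K_j(x)$ is holomorphic and invertible at $x_0$.

Since $A(-x)=A(x)^{-1}$, this matrix is, up to a non-vanishing scalar, the
ordered product of the matrices $A$ along a long stretch of the progression
$\xi+\Z\eta$. Away from these eight progressions and their $L$-translates, $A$
is holomorphic and invertible.

For $y\in\C$, let $\cE_y$ be the image of the standard lattice of germs at $y$
under
\[
A(x+\tfrac12\eta)A(x+\tfrac32\eta)\cdots A(x+(j-\tfrac12)\eta),
\]
for large $j$. By what was just shown, $\cE_y$ is the standard lattice for all
but finitely many $y$ modulo $L$. So the $\cE_y$ define a vector bundle $\cE$
on $\C/L$. By construction, $T$ induces an isomorphism between $\cE$ and its
translate by $\eta$ twisted by a line bundle of degree $0$.

Pull $\cE$ back to $\C/6L$, and let $\cE_1$ be the first step of the
Harder--Narasimhan filtration. It is preserved by $T$, and it is semistable of
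integral slope. By Atiyah's classification \cite{At}, such a bundle is a direct
sum of iterated self-extensions of line bundles whose degree is that slope. So
the set of line bundles $\cL$ of this degree with
$\operatorname{Hom}(\cL,\cE_1)\ne0$ is finite and non-empty, and $T$ permutes
it. Some power $T^N$ fixes one such $\cL$, and then acts linearly on the
finite-dimensional space $\operatorname{Hom}(\cL,\cE_1)$. An eigenvector
defines a stable line in $M$.
\end{proof}

Together with Lemma~\ref{crit}, this completes the proof of
Theorem~\ref{main}.

\section{Proofs of \eqref{new1} and \eqref{new2}}

\begin{proof}[Proof of \eqref{new1}]
In additive notation the left-hand side is
\[
S_n=\sum_{k=0}^n\frac{[\frac13+2k\eta]}{[\frac13]}
\frac{[\frac23]_{2k}}{[\eta]_{2k}}
\frac{[(n+1)\eta]_k[-n\eta]_k}{[\frac13-n\eta]_k[\frac13+(n+1)\eta]_k}.
\]
Clearly $S_0=1$, and $[1-y]=[y]$ gives $S_1=0$. Put $S_{-1}=1$. Since
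\[
\frac{[\frac13+j\eta]}{[\frac23+j\eta]}
=-\omega^2\,\frac{\theta(\omega q^j;p)}{\theta(\omega^2q^j;p)}
\]
and $[\frac13]=[\frac23]$, it suffices to prove that
\begin{equation}\label{rec}
S_n=-S_{n-3}\prod_{j=n-2}^n\frac{[\frac13+j\eta]}{[\frac23+j\eta]},\qquad n\ge2 .
\end{equation}

Take $z_0=\frac16$ and $\delta=-\eta-\frac16$, and define
\begin{align*}
F_x(z)&=\prod_{j=0}^2[\delta+x+j\eta\pm z],\\
g_x(z)&=[\delta+z\pm x]\,[\tfrac13+2z]\,[\tfrac13+\eta+2z].
\end{align*}
I claim that
\begin{equation}\label{theta}
F_x(z)-F_{-x}(z)=[\tfrac13][\tfrac13+\eta]\,[2x]\,\frac{g_x(z)-g_x(-z)}{[2z]}.
\end{equation}
As a function of $x$, the left-hand side is odd and has the quasi-periodicity
of $[x]^6$. So both sides are $[2x]$ times an element of $\Theta_1$, and it is
enough to compare them at $x=z-\delta$ and $x=-z-\delta$. Both sides are even
in $z$, so the first point suffices. There both sides equal
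\[
-[\tfrac13][\tfrac13+\eta][\tfrac13+2\eta]\,[2x][2x-\eta][2x-2\eta].
\]

Now put
\[
W_k=\frac{[\frac23]_{2k}}{[\eta]_{2k}}\,w_k(\delta+x)w_k(\delta-x).
\]
Then $g_x(-z_0)=0$ and $W_{k+1}g_x(-z_{k+1})=W_kg_x(z_k)$. Multiplying
\eqref{theta} at $z=z_k$ by $[2z_k]W_k$ and summing gives
\[
\sum_{k=0}^n[2z_k]W_k\bigl(F_x(z_k)-F_{-x}(z_k)\bigr)
=[\tfrac13][\tfrac13+\eta][2x]\,W_ng_x(z_n).
\]
By \eqref{w}, the product $W_kF_{\pm x}(z_k)$ is $F_{\pm x}(z_0)$ times $W_k$
with $\delta\pm x$ replaced by $\delta\pm x+3\eta$. Here
\[
F_{\pm x}(z_0)=\prod_{j=-1}^1[x+j\eta][x\mp\tfrac13+j\eta].
\]

Divide by $[x-\eta][x][x+\eta]$ and let $x\to(n-1)\eta$. The right-hand side
contains the factor $[x-\eta]_{n+1}[-x-\eta]_{n+1}$. This vanishes in the
limit, and to second order if $n=2$, so the right-hand side tends to $0$. The
two sums on the left become $[\frac13]S_n$ and $[\frac13]S_{n-3}$, multiplied
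by the remaining factors of $F_{\pm x}(z_0)$. Since
$[y-\frac13]=-[y+\frac23]$, we obtain \eqref{rec}.
\end{proof}

\begin{proof}[Proof of \eqref{new2}]
I will use the elliptic WP Bailey transform \cite[Lemma 3.1]{W03}. In additive
notation it says that
\[
S_n=\sum_{k=0}^n\frac{[\alpha+2k\eta]}{[\alpha]}
\frac{[\kappa+n\eta]_k[-n\eta]_k}{[\alpha+\eta-\kappa-n\eta]_k[\alpha+\eta+n\eta]_k}\,A_k
\]
for all $n\ge0$ if and only if
\[
A_k=\sum_{n=0}^k\frac{[\kappa+2n\eta]}{[\kappa]}
\frac{[\kappa]_n[\kappa-\alpha]_n}{[\eta]_n[\alpha+\eta]_n}
\frac{[\alpha-\kappa]_{k-n}[\alpha]_{k+n}}{[\eta]_{k-n}[\kappa+\eta]_{k+n}}\,S_n
\]
for all $k\ge0$.

Let $\eta=3\varepsilon$, $\alpha=\varepsilon$ and $\kappa\to0$. With
$q=e(\varepsilon)$, identity \eqref{new2} asserts that
$A_k=[2\varepsilon]_{2k}/[\eta]_{2k}$ corresponds to $S_0=1$ and
\[
S_n=\frac{[4\varepsilon]_n}{[-\varepsilon]_n}
\frac{[3n\varepsilon][4n\varepsilon]}{[2n\varepsilon][6n\varepsilon]},\qquad n\ge1 .
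\]
Put
\[
f(y)=\frac{[2y]}{[y]},\qquad
C_{j,l}=\frac{[\varepsilon]_j[\varepsilon]_l}{[\eta]_j[\eta]_l},
\]
so that $f$ is even and $f(0)=2$. The inverse relation then becomes the case
$N=2k$ of
\begin{equation}\label{U}
U_N:=\sum_{j+l=N}C_{j,l}\,f((l-j)\varepsilon)=2\,\frac{[2\varepsilon]_N}{[\eta]_N}.
\end{equation}

Three points on the Weierstrass cubic with sum zero are collinear. For the
points $u+2v$, $-2u-v$ and $u-v$, this statement reads
\begin{equation}\label{col}
[3u+3v]\,f(v-u)=[3u]\,f(u+2v)+[3v]\,f(2u+v).
\end{equation}
Apply \eqref{col} with $(u,v)=(j\varepsilon,l\varepsilon)$, and use
$[j\eta]C_{j,l}=[(3j-2)\varepsilon]C_{j-1,l}$ together with its analogue for
$l$. This gives
\begin{multline*}
[N\eta]\,U_N=\sum_{j+l=N-1}C_{j,l}\Bigl([(3j+1)\varepsilon]\,f((j+2l+1)\varepsilon)\\
+[(3l+1)\varepsilon]\,f((2j+l+1)\varepsilon)\Bigr).
\end{multline*}
Now apply \eqref{col} again, with
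$(u,v)=((j+\frac13)\varepsilon,(l+\frac13)\varepsilon)$. The expression in
brackets equals $[(3N-1)\varepsilon]f((l-j)\varepsilon)$. Hence
\[
[N\eta]\,U_N=[(3N-1)\varepsilon]\,U_{N-1}.
\]
Since $U_0=2$, this proves \eqref{U}.
\end{proof}

\end{document}
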